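\documentclass[10pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\outgh}{\out(A_\Gamma;\calg,\calh^t)}
\newcommand{\outogh}{\out^0(A_\Gamma;\calg,\calh^t)}

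\title[A short calculation of the vcd]{A short calculation of the virtual cohomological dimension of the automorphism group of a RAAG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Day, Sale and Wade proved that there is an algorithm for the virtual cohomological dimension of a relative outer automorphism group of a right-angled Artin group. Their proof rests on the decomposition theory of Day and Wade. We give a proof that takes only a generating set from that theory. The new ingredient is an elementary description of a minimal invariant special subgroup on which the action is nontrivial. The algorithm becomes a single loop, and congruence subgroups are not needed.
\end{abstract}

\maketitle

\section{Introduction}

A finite graph $\Gamma$ determines a right-angled Artin group (RAAG) $A_\Gamma$, and the groups $\out(A_\Gamma)$ include both $\gl(n,\Z)$ and $\out(F_n)$. The \emph{virtual cohomological dimension (vcd)} was found in these two cases by Borel and Serre \cite{BS} and by Culler and Vogtmann \cite{CuV}. Charney and Vogtmann \cite{ChV} proved that it is always finite, and Day, Sale and Wade \cite{DSW} showed how to compute it. The purpose of this paper is to simplify their proof.

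The natural setting is relative. A \emph{special subgroup} is the subgroup $A_\Delta$ generated by a full subgraph $\Delta\subset\Gamma$. Given families $\calg$ and $\calh$ of special subgroups, the \emph{relative outer automorphism group} (RORG) $\outgh$ is made up of the outer automorphisms preserving the members of $\calg$ and acting trivially on the members of $\calh$. An important example is the \emph{Fouxe-Rabinovitch group} $\out(A_\Gamma;\{A_{\Delta_i}\}^t)$ of a free product decomposition
\begin{equation}\label{eq:free}
A_\Gamma=A_{\Delta_1}\ast\cdots\ast A_{\Delta_k}\ast F_m .
\end{equation}
As in \cite[Section~3.1]{DSW}, decompositions are nontrivial: each $\Delta_i$ is nonempty and $k+m\geq 2$. Write $d(\Delta)$ for the clique number of $\Delta$ and $z(\Delta)$ for the rank of the center of $A_\Delta$. We prove both main results of \cite{DSW}.

\begin{thmA}[Day--Sale--Wade]\label{th:fr}
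For $k\geq 1$, the Fouxe-Rabinovitch group of \eqref{eq:free} has virtual cohomological dimension
\[ (k+2m-2)\max_i d(\Delta_i)+\sum_{i=1}^k\bigl(d(\Delta_i)-z(\Delta_i)\bigr), \]
and it contains a free abelian group of this rank.
\end{thmA}

\begin{thmA}[Day--Sale--Wade]\label{th:main}
The number $\vcd(\outgh)$ can be computed algorithmically from $\Gamma$, $\calg$ and $\calh$.
\end{thmA}

Our approach to Theorem~\ref{th:main} is the following. After passing to a standard subgroup of finite index, choose a \emph{minimal} invariant special subgroup $A_\Delta$ on which the action is nontrivial. Restriction to $A_\Delta$ has kernel the RORG obtained by adding $A_\Delta$ to $\calh$, so the problem is to understand the image. Call two vertices of $\Delta$ related if the action on the subgroup they generate is trivial, and set aside the vertices that are central or not related to themselves. If the relation is transitive on the remaining vertices, then the image is a Fouxe-Rabinovitch group or $\gl(m,\Z)$, up to finite index and a free abelian normal subgroup. If it is not, minimality forces $\Delta$ to be a clique together with two isolated vertices, and the image is free abelian. We record the vcd of the image, pass to the kernel, and repeat.

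\medskip

\paragraph*{\textbf{Relation to earlier work.}}
Restriction maps were introduced by Charney, Crisp and Vogtmann \cite{CCV}. Day and Wade \cite{DW} developed them into a decomposition theory for RORGs, which Br\"uck \cite{Brueck} later refined. The proof of Theorem~\ref{th:main} in \cite{DSW} builds a decomposition tree from this theory. It uses the exact sequences for saturated families \cite[Theorem~E]{DW}, their analogues for congruence subgroups \cite[Theorem~4.8]{DW}, and the five-case analysis and induction on complexity of \cite[Section~5]{DW}. We assume none of these results. The two lemmas and one proposition of Section~\ref{s:minimal} replace them, and this is where the simplification lies. Like \cite{DSW}, we do use the generating set of \cite[Theorem~D]{DW}.

Several ideas are borrowed. Lemma~\ref{l:lift} is a special case of \cite[Theorem~E]{DW}, and proving it by lifting generators along relative components is the method of Day and Wade. Adding dimensions by means of Bieri's theorem over $\Q$ is taken from \cite{DSW}. So is the count in relative Outer space that proves Theorem~\ref{th:fr}, a result which extends work of Collins \cite{Collins} and Meucci \cite{Meucci}. In these last two places our only change is to allow torsion throughout, which removes the congruence subgroups.

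\medskip

\paragraph*{\textbf{Structure of the paper.}}
Section~\ref{s:background} collects standard facts about dimension and about generators. Theorem~\ref{th:fr} is proved in Section~\ref{s:fr}. Section~\ref{s:calc} contains the new argument and the algorithm.

\section{Background}\label{s:background}

\subsection{Cohomological dimension}\label{s:cd}

Our general references are \cite{Bieri}, \cite[Chapter~VIII]{Brown} and \cite{Serre}. Neither $\vcd$ nor the rational cohomological dimension $\cd_\Q$ increases on passing to a subgroup, and neither changes if the index is finite. Let $G$ be virtually torsion-free. Then $\cd_\Q(G)\leq\vcd(G)$. If $G$ acts simplicially on a contractible complex, with simplex stabilizers $G_\sigma$, then
\begin{equation}\label{eq:action}
\vcd(G)\leq\sup_\sigma\bigl(\vcd(G_\sigma)+\dim\sigma\bigr).
\end{equation}
This is the usual inequality for $\cd$, applied to a torsion-free subgroup of finite index.

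Call a group \emph{balanced} if it is virtually torsion-free, is of type $\mathrm{FP}_\infty$, and has $\cd_\Q=\vcd<\infty$. This property passes to subgroups and overgroups of finite index.

\begin{proposition}\label{p:add}
Let $1\to N\to G\to Q\to 1$ be exact, with $G$ virtually torsion-free. If $N$ and $Q$ are balanced, then so is $G$, and $\vcd(G)=\vcd(N)+\vcd(Q)$.
\end{proposition}

\begin{proof}
Type $\mathrm{FP}_\infty$ is closed under extensions. Bieri's theorem \cite[Theorem~5.5]{Bieri} gives $\cd_\Q(G)=\cd_\Q(N)+\cd_\Q(Q)$ whenever $N$ and $Q$ are of type FP over $\Q$, as balanced groups are. Therefore
\[ \vcd(N)+\vcd(Q)=\cd_\Q(G)\leq\vcd(G)\leq\vcd(N)+\vcd(Q). \]
The last inequality is subadditivity of $\cd$, applied to a torsion-free finite-index subgroup of $G$ with torsion-free image in $Q$.
\end{proof}

A group has \emph{type VF} if a subgroup of finite index has a finite classifying space. Such a group is balanced as soon as it contains a finitely generated nilpotent group whose Hirsch length is its vcd. This applies to $A_\Gamma$, which has dimension $d(\Gamma)$. It applies to $\gl(m,\Z)$, whose vcd $\binom m2$ is attained by the unitriangular matrices \cite{BS}. It also applies to $\out(F_m)$ for $m\geq2$, whose vcd $2m-3$ is attained by a free abelian subgroup \cite{CuV}.

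\subsection{Generators of RORGs}

All subgraphs are full, and we identify them with their vertex sets. We regard $\calg$ and $\calh$ as families of subgraphs. An outer automorphism \emph{preserves} $\Delta$ if some representative maps $A_\Delta$ onto itself. It \emph{fixes} $\Delta$, or acts trivially on $A_\Delta$, if some representative is the identity on $A_\Delta$.

There are three kinds of \emph{elementary automorphism with acting letter $v$}. Each is the identity on the generators not mentioned.
\begin{itemize}
\item The \emph{inversion} $v\mapsto v^{-1}$. We say that it \emph{moves} $v$.
\item The \emph{transvection} $x\mapsto xv$, where $x\neq v$ and $\lk(x)\subset\st(v)$. We say that it \emph{moves} $x$.
\item The \emph{partial conjugation} $\pi^v_K$, where $K$ is a union of components of $\Gamma-\st(v)$. It sends $x\mapsto vxv^{-1}$ for $x\in K$. We say that it \emph{separates} two vertices if both lie outside $\st(v)$ and exactly one lies in $K$.
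\end{itemize}
In this terminology a partial conjugation moves no vertex, and adjacent vertices are never separated. We use the same names for images in $\out(A_\Gamma)$.

The group $\out(A_\Gamma)$ is virtually torsion-free \cite{ChV}. The elementary automorphisms generate a subgroup $\out^0(A_\Gamma)$ of finite index \cite{Laurence}, whose intersection with $\outgh$ is written $\outogh$.

\begin{theorem}[{\cite[Theorem~D]{DW}}]\label{t:gen}
The elementary automorphisms that lie in $\outogh$ generate it.
\end{theorem}

The following test is \cite[Lemma~2.2]{DW}. We include the proof.

\begin{lemma}\label{l:test}
Let $e$ be elementary with acting letter $v$, and let $S\subset\Gamma$.
\begin{enumerate}
\item $e$ fixes $S$ if and only if it moves no vertex of $S$ and separates no two vertices of $S$.
\item $e$ preserves $S$ if and only if it fixes $S$ or $v\in S$.
\end{enumerate}
\end{lemma}

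\begin{proof}
If $e$ moves and separates nothing in $S$, then on $A_S$ it is the identity or conjugation by $v$. If $v\in S$, then $e(A_S)=A_S$. Conversely, if $e$ moves $x\in S$ or separates $x,y\in S$, then (after swapping $x$ and $y$ if necessary) it sends $x$ to $x^{-1}$ or $xv$, or it sends $xy$ to $vxv^{-1}y$. Each image is cyclically reduced and is not conjugate to the original element. It is conjugate into $A_S$ only if $v\in S$.
\end{proof}

Let $O=\outogh$. Call a subgraph \emph{invariant} if all of $O$ preserves it, and \emph{fixed} if all of $O$ fixes it. Fixed subgraphs are invariant. By Theorem~\ref{t:gen} both properties can be checked with Lemma~\ref{l:test}, which gives three facts.
\begin{enumerate}
\item[(F1)] A subgraph is fixed if and only if all its vertices and pairs of vertices are fixed. Two adjacent fixed vertices form a fixed pair.
\item[(F2)] An intersection of invariant subgraphs is invariant.
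\item[(F3)] For each vertex $x$, the set $D(x)=\{v:\lk(x)\subset\st(v)\}$ is invariant.
\end{enumerate}
To see (F3), let $e$ have acting letter $v\notin D(x)$. The domination relation $\lk(x)\subset\st(v)$ is transitive \cite[Section~2]{ChV}, so $e$ moves no vertex of $D(x)$. Choose $u\in\lk(x)-\st(v)$. Then $D(x)\subset\st(u)$, so $e$ separates no two vertices of $D(x)$.

\section{The dimension of a Fouxe-Rabinovitch group}\label{s:fr}

Let $\FR$ be the Fouxe-Rabinovitch group of \eqref{eq:free}, with $k\geq1$. Put $G_i=A_{\Delta_i}$, $d_i=d(\Delta_i)$ and $z_i=z(\Delta_i)$. The group $G_i$ is the direct product of its center and a RAAG of dimension $d_i-z_i$.

\subsection{The spine of relative Outer space}

Consider the splittings of $A_\Gamma$ as a finite graph of groups of the following form. The edge groups are trivial, there is one vertex carrying a conjugate of each $G_i$, and every other vertex has trivial group and valence at least three. The underlying graph has first Betti number $m$. The Bass--Serre trees of these splittings, up to equivariant isomorphism, are partially ordered by collapse, and the realization of this poset is the \emph{spine}. The group $\FR$ acts on it. For such a tree $T$, let $n_i\geq1$ be the valence of the $G_i$-vertex in the quotient graph. We use three known results.
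\begin{itemize}
\item The spine is contractible \cite[Section~4]{GL}.
\item The stabilizer of $T$ in $\FR$ contains the \emph{group of twists} $\prod_i G_i^{n_i}/Z(G_i)$ with finite index, where $Z(G_i)$ is embedded diagonally \cite[Propositions~2.2 and~3.1]{Levitt}.
\item Since all $G_i$ and $G_i/Z(G_i)$ have finite classifying spaces, $\FR$ has type VF \cite[Section~3.1.3]{GLMc}.
\end{itemize}

\subsection{Proof of Theorem~\ref{th:fr}}

Let $h$ be the number in the theorem, and order the factors so that $d_1=\max_i d_i$. The group of twists of $T$ is isomorphic to $\prod_i\bigl(G_i^{n_i-1}\times G_i/Z(G_i)\bigr)$, which is a RAAG of dimension
\[ w(T)=\sum_i(n_i-1)d_i+\sum_i(d_i-z_i). \]
If we attach $m$ loops and $k-1$ pendant edges to the $G_1$-vertex, then $w(T)=h$. Hence $\FR$ contains $\Z^h$.

For the upper bound, let $t(T)$ be the number of vertices with trivial group in the quotient graph. That graph has $k+t(T)+m-1$ edges, so adding up valences gives
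\[ t(T)+\sum_i(n_i-1)\leq k+2m-2. \]
As $d_1\geq1$, it follows that $t(T)+w(T)\leq h$. Every proper collapse lowers $t$. A simplex of the spine with largest tree $T$ therefore has dimension at most $t(T)$, and its stabilizer lies in that of $T$. Now \eqref{eq:action} gives $\vcd(\FR)\leq h$. This proves the theorem, and also shows that $\FR$ is balanced. \qed

\section{Computing the vcd}\label{s:calc}

\subsection{Restricting to a minimal subgraph}\label{s:minimal}

Let $O=\outogh$ be nontrivial. We start with a way of producing invariant subgraphs.

\begin{lemma}\label{l:nbhd}
Let $C\subset\Gamma$, and let $\calj$ be a family of invariant subgraphs that each meet $C$. Suppose that any two vertices of $C$ are joined by a sequence in $C$ whose consecutive terms are adjacent or lie in a common member of $\calj$. If
\[ \overline C=\bigcup_{c\in C}\lk(c)\ \cup\ \bigcup_{\Theta\in\calj}\Theta \]
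contains $C$, then $\overline C$ is invariant.
\end{lemma}

\begin{proof}
Let $e\in O$ be elementary with acting letter $u\notin\overline C$. We must show that $e$ fixes $\overline C$. By Lemma~\ref{l:test}(2), $e$ fixes each member of $\calj$. Also $C\cap\st(u)=\emptyset$. So $e$ cannot move a vertex $x\in\lk(c)$ with $c\in C$, since this would give $c\in\lk(x)\subset\st(u)$. Thus $e$ moves no vertex of $\overline C$.

Suppose that $e=\pi^u_K$. It separates neither adjacent vertices nor vertices in a common member of $\calj$. Hence $C$ lies entirely inside or entirely outside $K$, and every vertex of $\overline C-\st(u)$ lies on the same side as $C$.
\end{proof}

The graph $\Gamma$ is invariant and not fixed. For the rest of this subsection, let $\Delta$ be \emph{minimal among the invariant subgraphs that are not fixed}. The normalizer of $A_\Delta$ is the product of $A_\Delta$ and its centralizer (see \cite[Proposition~2.1]{DW}), so restriction defines a homomorphism $O\to\out(A_\Delta)$. Writing $Q$ for its image, we have an exact sequence
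\begin{equation}\label{eq:ses}
1\to\out^0\bigl(A_\Gamma;\calg,(\calh\cup\{\Delta\})^t\bigr)\to O\to Q\to 1 .
\end{equation}
Let $\calf$ be the family of fixed subgraphs of $\Delta$. Minimality and (F2) give:
\begin{equation}\label{eq:min}\tag{$*$}
\text{if $\Theta$ is invariant, then either $\Delta\subset\Theta$ or $\Theta\cap\Delta\in\calf$.}
\end{equation}

\begin{lemma}\label{l:lift}
$Q=\out^0(A_\Delta;\calf^t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:test}, each elementary generator of $O$ restricts to the identity or to an elementary automorphism that fixes the members of $\calf$. For the other inclusion, by Theorem~\ref{t:gen} it suffices to extend each elementary $e\in\out^0(A_\Delta;\calf^t)$ to an element of $O$. Let $v\in\Delta$ be its acting letter.

Suppose that $e$ moves $x$. Then $\{x\}\notin\calf$. So $x$ lies in no member of $\calh$, and by \eqref{eq:min} every invariant subgraph containing $x$ contains $v$. Applied to $D(x)$, this shows that the formula for $e$ defines an automorphism of $A_\Gamma$. Applied to the members of $\calg$, it shows that this automorphism lies in $O$.

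Suppose that $e=\pi^v_K$. Consider the equivalence relation on $\Gamma-\st(v)$ generated by the pairs that are adjacent or lie in a common invariant subgraph avoiding $v$. Let $C$ be a class with at least two vertices, and let $\calj$ consist of the invariant subgraphs that meet $C$ and avoid $v$. Then $C\subset\overline C$ and $v\notin\overline C$. By Lemma~\ref{l:nbhd} and \eqref{eq:min} we have $\overline C\cap\Delta\in\calf$, so $e$ separates no two vertices of $C\cap\Delta$.

It follows that the union $L$ of the classes meeting $K$ satisfies $L\cap\Delta=K$. Thus $\pi^v_L$ extends $e$. By construction it fixes every invariant subgraph avoiding $v$, so it preserves the members of $\calg$. It also fixes each $\Theta\in\calh$, because $\Theta-\{v\}$ is invariant. Hence $\pi^v_L\in O$.
\end{proof}

Partition $\Delta$ as $X\sqcup Z\sqcup\Lambda$, where $X$ is the set of vertices that are not fixed and $Z$ is the set of fixed vertices that are central in $A_\Delta$. Put $m=|X|$ and $c=|Z|$. For $x,y\in\Delta$, write $x\approx y$ if $\{x,y\}$ is fixed. On $Z\cup\Lambda$ this relation is reflexive and symmetric, and by (F1) it holds for adjacent vertices.

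\begin{proposition}\label{p:image}
The image $Q$ is as follows.
\begin{enumerate}
\item If $\Delta$ is complete, then $Q$ has finite index in $\Z^{cm}\rtimes\gl(m,\Z)$.
\item If $\Delta$ is not complete and $\approx$ is transitive on $\Lambda$, with classes $\Lambda_1,\dots,\Lambda_k$, then
\[ A_\Delta=\Z^c\times(A_{\Lambda_1}\ast\cdots\ast A_{\Lambda_k}\ast F_m),\qquad k+m\geq2, \]
and $Q$ has finite index in $\Z^{cm}\rtimes\FR$. Here $\FR$ is the Fouxe-Rabinovitch group of the free product, which is $\out(F_m)$ when $k=0$.
\item In the remaining case, $Q\cong\Z^{|\Delta|-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Delta$ is complete, then $\calf$ consists of the subsets of $Z$, and (1) follows from Lemma~\ref{l:lift}.

Assume that $\Delta$ is not complete. Its central vertices generate the center of $A_\Delta$, so they form a proper invariant subgraph. This subgraph is fixed, and hence equals $Z$. For $x\in X$ we have $\Delta\subset D(x)$ by \eqref{eq:min}, which says that every neighbor of $x$ in $\Delta$ is central. Therefore
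\begin{equation}\label{eq:split}
A_\Delta=A_Z\times G,\qquad G=A_\Lambda\ast F(X),
\end{equation}
where $F(X)$ is the free group on $X$.

\smallskip
\noindent\textbf{The transitive case.}
No edge joins two different classes, so $A_\Lambda$ is the free product of the $A_{\Lambda_i}$. By (F1), the family $\calf$ consists of the subsets of $Z$ and of the sets $Z\cup\Lambda_i$. Since $\Delta$ is neither complete nor fixed, $k+m\geq2$.

The automorphisms of $A_Z\times G$ that are the identity on $A_Z$ are the maps
\[ (z,g)\mapsto(z\,\alpha(g),\phi(g)),\qquad \alpha\in\Hom(G,A_Z),\quad \phi\in\aut(G). \]
Such a map is inner exactly when $\alpha$ is trivial and $\phi$ is inner. Its outer class fixes $Z\cup\Lambda_i$ exactly when $\alpha$ kills $A_{\Lambda_i}$ and the class of $\phi$ fixes $\Lambda_i$. So $\out(A_\Delta;\calf^t)\cong\Hom(F_m,\Z^c)\rtimes\FR$, and Lemma~\ref{l:lift} gives (2).

\smallskip
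\noindent\textbf{The intransitive case.}
Choose $a,y,b\in\Lambda$ with $a\approx y\approx b$ and $a\not\approx b$. Apply Lemma~\ref{l:nbhd} to $C=\{y\}$ and the members of $\calf$ that contain $y$. By \eqref{eq:split}, $y$ has no neighbor in $X$, so $\overline C\cap\Delta=\{u\in\Delta: u\approx y\}$. This set contains $a$ and $b$, so by \eqref{eq:min} it is all of $\Delta$. Thus $y$ is related to every vertex of $\Delta$. In particular $X=\emptyset$.

Say that a vertex $t$ is \emph{active} if some $\pi^t_K\in O$ separates two vertices of $\Delta$. Active vertices lie in $\Delta$, since $\Delta$ is invariant. We make two observations.
\begin{enumerate}
\item[(i)] If $u\in\Delta$ is not active, then $\Delta-\{u\}$ is fixed. Indeed, as $X=\emptyset$, every elementary generator either fixes $\Delta$ or has an active acting letter. So $\Delta-\{u\}$ is invariant, and minimality applies.
\item[(ii)] If $w$ is related to every vertex of $\Delta$, then every active vertex $t$ lies in $\st(w)$. Otherwise, a partial conjugation by $t$ that separates two vertices of $\Delta$ would separate $w$ from one of them.
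\end{enumerate}
Let $Y=\Delta-\{a,b\}$. By (i) every vertex of $Y$ is active, including $y$. Two vertices of $\Delta$ separated by some $\pi^y_K\in O$ lie outside $\st(y)$. By (ii) they are not active, so they are $a$ and $b$. By (i), both $\Delta-\{a\}$ and $\Delta-\{b\}$ are fixed, so $\{a,b\}$ is the only pair in $\Delta$ that is not fixed.

Now (ii) shows that $Y$ is a clique. For each $t\in Y$, some $\pi^t_K\in O$ separates $a$ from $b$, so $t$ is adjacent to neither. Hence $A_\Delta=\langle a\rangle\ast\langle b\rangle\ast A_Y$. The classes of $\pi^t_{\{a\}}$ and $\pi^t_{\{b\}}$ in $\out(A_\Delta)$ are inverse to each other, so $Q$ consists of the classes of the automorphisms that conjugate $a$ by an element of $A_Y$ and are the identity on $\langle b\rangle\ast A_Y$. The latter subgroup has trivial centralizer, so only the identity among these automorphisms is inner. Thus $Q\cong A_Y=\Z^{|\Delta|-2}$.
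\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

It is enough to compute the vcd of the finite-index subgroup $O=\outogh$. Start with a total of $0$ and repeat the following steps.

\medskip

\paragraph*{\textbf{Step 1: Find a minimal subgraph.}}
There are finitely many elementary automorphisms. Use Lemma~\ref{l:test} to list those in $O$, and then to decide which subgraphs are invariant and which are fixed. If $\Gamma$ is fixed, then $O$ is trivial: stop and return the total. Otherwise choose a smallest invariant subgraph $\Delta$ that is not fixed.

\medskip

\paragraph*{\textbf{Step 2: Add the vcd of the image.}}
Read off $X$, $Z$, $\Lambda$ and $\approx$. In the three cases of Proposition~\ref{p:image}, add respectively
\[ cm+\binom m2,\qquad cm+\vcd(\FR),\qquad |\Delta|-2 \]
to the total. Here $\vcd(\FR)$ is $2m-3$ if $k=0$, and is given by Theorem~\ref{th:fr} if $k\geq1$.

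\medskip

\paragraph*{\textbf{Step 3: Pass to the kernel.}}
Add $\Delta$ to $\calh$ and return to Step~1.

\medskip

By (F1), each round fixes a new vertex or pair of vertices. If $\Gamma$ has $n$ vertices, the algorithm therefore stops after at most $\binom{n+1}{2}$ rounds.

Free abelian groups of finite rank, $\gl(m,\Z)$ and $\FR$ are balanced, by Sections~\ref{s:cd} and~\ref{s:fr}. By Propositions~\ref{p:add} and~\ref{p:image}, the group $Q$ is balanced and the number added in Step~2 is $\vcd(Q)$. Now apply Proposition~\ref{p:add} to \eqref{eq:ses} and induct on the number of rounds. This shows that $O$ is balanced and that the total returned is $\vcd(O)$. \qed

\begin{example}
Let $\Gamma$ be the path with vertices $v_1,\dots,v_5$, and let $\calg=\calh=\emptyset$. The first three rounds use $\{v_2\}$, $\{v_3\}$ and $\{v_4\}$, and contribute $0$. The next two use $\{v_1,v_2,v_3\}$ and $\{v_3,v_4,v_5\}$. Both fall under case (2) with $c=m=k=1$, and each contributes $2$. The last round uses $\{v_1,v_3,v_5\}$, falls under case (3), and contributes $1$. So $\vcd(\out(A_\Gamma))=5$. This agrees with the value $e+2\ell-3$ found by Bux, Charney and Vogtmann \cite{BCV} for a tree with $e$ edges and $\ell$ leaves.
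\end{example}

\end{document}
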